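# On the Schwarzian representation of the thermofield-double at logarithmic horizon radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when modular invariance forces the thermofield-double of a near-extremal Kerr-BTZ black hole to agree with that of two Schwarzian theories. Consider large-$c$ CFTs with a twist gap linear in $c$ and free energy of order $c$. We prove that their primaries of spin $J$ follow the full quantum Schwarzian density once $J$ exceeds a constant times $c\log^2c$. Earlier arguments required $J\gtrsim c^3$. For twist gap at least $(c-1)/16$, the condition on the horizon radius is $r_+-\frac2\pi\log c\to+\infty$. This condition is optimal: when it fails, we construct positive, modular invariant spectra that deviate from the Schwarzian at order one. When it holds, the near-extremal thermofield-double converges in norm, after local partial isometries, to a product of two Schwarzian thermofield-doubles.

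## 1 Introduction and outline

An eternal black hole in AdS is described by the thermofield-double (TFD) of its boundary theory [1]. Near extremality, its thermodynamics is governed by the Schwarzian action, whose exact density of states is proportional to $\sinh(2\pi\sqrt\varepsilon)$ [2]. In three dimensions this action arises from the Virasoro symmetry of the boundary [3–5].

Dadras [6] proposed that the Kerr-BTZ thermofield-double has a second representation,

$$|\mathrm{TFD}\rangle=|\mathrm{TFD}\rangle_+\otimes|\mathrm{TFD}\rangle_- ,$$

whose factors are Schwarzian theories at inverse temperatures $\beta_\pm=2\pi/(r_+\pm r_-)$. The evidence was the agreement of the classical thermodynamics. The logarithmic correction was left open. We ask when the proposal holds at the quantum level in a given CFT, without assuming that the BTZ saddle dominates.

The closest results are the following.

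- For sparse spectra, the BTZ free energy holds for $\beta_+\beta_-<4\pi^2$. This was conjectured by Hartman, Keller and Stoica [7] and proved by Dey, Pal and Qiao [8].
- Ghosh, Maxfield and Turiaci [9] found a quantum Schwarzian sector at $\beta_-\sim c$. Dominance of the dual vacuum then requires $\beta_+\lesssim1/c$, that is, $r_+\gtrsim c$ and $J\gtrsim c^3$. They also noted that a single light primary is negligible once $r_+\gg\log c$, so that the stronger restriction comes from the heavy states.
- Pal and Qiao [10] counted near-extremal primaries rigorously at large $c$, assuming a linear twist gap and a uniform bound on the partition function. They need $J/c^3\to\infty$, and their entropy has an error $O(c+\log J)$.
- Pal, Qiao and van Rees [11] obtained the exact large-spin density at fixed $c$.

We lower the required radius from order $c$ to order $\log c$, obtain the number of states with relative error $o(1)$, and prove that the logarithm is necessary. The new range lies far inside the phase where thermal AdS dominates the grand canonical ensemble.

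Section 2 states the results. Section 3 derives the Schwarzian spectrum, and section 4 compares the two quantum states. Section 5 constructs the counterexamples, using estimates proved in the appendix.

## 2 Two descriptions of the near-extremal thermofield-double

### 2.1 The CFT description

We set the AdS radius to one and write

$$A=\frac{c-1}{24},\qquad \Lambda=4\pi A,\qquad h=A(1+p^2),\qquad \bar h=A(1+\bar p^2).$$

The spin of a primary with momenta $\mathbf p=(p,\bar p)$ is $j(\mathbf p)=A(\bar p^2-p^2)$. Removing the descendants gives the reduced partition function

$$Z(t,w)=e^{\Lambda(t+w)/2}(1-e^{-2\pi t})(1-e^{-2\pi w})+Z'(t,w),\qquad Z'=\int e^{-\Lambda(tp^2+w\bar p^2)/2}\,d\rho .$$

Here $\rho$ is the positive measure counting non-vacuum primaries, and $Z'$ converges for $\operatorname{Re}t,\operatorname{Re}w>0$. The vacuum consists of four signed terms with $p,\bar p\in\{i,i\chi\}$, where $\chi=\sqrt{1-1/A}$.

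Fix $0<\alpha\le1$. A family of spectra with $c\to\infty$ is **$\alpha$-admissible** if:

1. Spins are integers and $Z(t,w)=(tw)^{-1/2}Z(1/t,1/w)$.
2. Every non-vacuum primary has $h,\bar h\ge\alpha A$.
3. $Z'(1,1)\le e^{O(c)}$.

The last condition is weaker than the sparseness of [7]. The discrete integral spectra of [12] with a fixed positive gap above threshold are examples with $\alpha=1$.

For a spin $J>0$ we define

$$L=\sqrt{J/A},\qquad r_J=L/2,\qquad y=\Lambda p,\qquad \varepsilon=4A(h-A)=\frac{y^2}{4\pi^2}.$$

Thus $r_J$ is the extremal horizon radius, and $\varepsilon$ is the energy above extremality in Schwarzian units. Below, $C$ denotes constants independent of $c$, $J$ and the running variables.

### 2.2 The Schwarzian description

The Schwarzian with coupling $2A$ has density $\sinh(4\pi\sqrt{AE})$ [2]. Up to the shift $c\to c-1$, this is the coupling $1/8G$ used in [6]. We write

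$$Z_{\rm Sch}(\beta)=\int_0^\infty\sinh(4\pi\sqrt{AE})\,e^{-\beta E}dE=2\pi^{3/2}A^{1/2}\beta^{-3/2}e^{4\pi^2A/\beta},$$

$$F(E)=\int_0^E\sinh(2\pi\sqrt\varepsilon)\,d\varepsilon,\qquad N_J=\frac{\pi\,e^{4\pi\sqrt{AJ}}}{2A^{3/2}\sqrt J}=\frac{\pi e^{\Lambda L}}{2A^2L}.$$

Let $\mathcal N_J(E)$ count all spin-$J$ primaries with $\varepsilon\le E$, including those below the threshold $h=A$.

**Theorem 1.** *Take an $\alpha$-admissible family and set $m=\max(\frac12,\sqrt{1-\alpha})$. Suppose that the spins $J=J_c$ satisfy*

$$2(1-m)\,r_J-\frac2\pi\log c\longrightarrow+\infty. \tag{2.1}$$

*Then, for fixed $E\ge0$ and $\tilde\beta>0$,*

$$\frac{\mathcal N_J(E)}{N_J}\to F(E),\qquad \frac1{N_J}\sum_{\text{spin }J,\ h\ge A}e^{-\tilde\beta\varepsilon}\to\Big(\frac\pi{\tilde\beta}\Big)^{3/2}e^{\pi^2/\tilde\beta}. \tag{2.2}$$

The sequence $J_c$ is arbitrary, so the convergence is uniform over all larger spins. For $\alpha\ge3/4$ the condition reads $r_J-\frac2\pi\log c\to\infty$, which places the threshold at

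$$J\simeq\frac{2}{3\pi^2}\,c\log^2c .$$

**Theorem 2.** *Suppose that $r_J\to\infty$ and $r_J\le\frac2\pi\log c+b_0$ for a constant $b_0$. Put $b=b_0+30$. For some $\delta>0$ there are two $\frac34$-admissible families with*

$$\frac{\mathcal N^\pm_J(E)}{N_J}\to F(E)\pm\delta\,U(2\pi\sqrt E),\qquad U(y)=\sin^3y\ \operatorname{Re}\frac{e^{-iby}}{\Gamma(2+2iy/\pi)} .$$

*In both, the only primaries of twist below $(c-1)/12$ are the vacuum and fifty scalars with $h=\bar h=(c-1)/32$.*

Since $U\not\equiv0$, condition (2.1) is necessary and sufficient, among sequences with $r_J\to\infty$, for the class of spectra with twist gap $(c-1)/16$. The order $c\log^2c$ is optimal for every $\alpha\le3/4$.

## 3 From modular invariance to the Schwarzian spectrum

The modular transform of the vacuum involves the functions

$$v(p)=\cosh\Lambda p-\cosh\chi\Lambda p,\qquad V(\mathbf p)=v(p)v(\bar p).$$

We have $\frac1{2A}\le1-\chi\le\frac1A$ and

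$$v(p)=\tfrac12e^{|y|}\big(1-e^{-(1+\chi)|y|}\big)\big(1-e^{-(1-\chi)|y|}\big). \tag{3.1}$$

The proof of Theorem 1 has two parts. Modular invariance determines the cosine transform of the spin-$J$ spectrum up to a frequency of order $r_J$. Positivity then shows that a frequency range of $\frac2\pi\log c$ is enough to determine the spectrum.

**• The cosine transform at fixed spin**

Define

$$M_J(x)=\int_{\text{spin }J}e^{-\Lambda p^2/2}\cos(\Lambda xp)\,d\rho .$$

We extract it by the Fourier projection in spin used in [10, 11, 13].

**Proposition 3.** *For large $c$, all $L\ge2$ and all real $x$,*

$$\Big|M_J(x)-\int_0^\infty\frac{4V}{\bar p}\,e^{-\Lambda p^2/2}\cos(\Lambda xp)\,dp\Big|\le(1+|x|)\,L\,e^{\Lambda(|x|+mL+C)},$$

*where $\bar p=\sqrt{L^2+p^2}$ in the integral.*

*Proof.* Let $Z_x$ be $Z$ with $\cos(\Lambda xp)$ inserted in each term. Then

$$Z_x(t,w)=(tw)^{-1/2}\sum G_x(p,t)\,e^{-\Lambda\bar p^2/2w},\qquad G_x=e^{-\Lambda(p^2+x^2)/2t}\cosh\frac{\Lambda px}{t}, \tag{3.2}$$

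where the sum runs over the whole spectrum, including the vacuum. Indeed, both sides are even entire functions of $x$, solve $\partial_x^2=2\Lambda\partial_t$, and agree at $x=0$.

Put $w=w_0+i\theta$ with $w_0=m/L$, and $t=1-w$. Since spins are integers,

$$M_J(x)=\int_{-1/2}^{1/2}d\theta\ e^{2\pi wJ}Z_x(1-w,w),\qquad |e^{2\pi wJ}|=e^{\Lambda mL/2}. \tag{3.3}$$

*Non-vacuum terms.* On this contour $\frac12\le\operatorname{Re}\frac1t\le2$ and $|\operatorname{Im}\frac1t|\le1$. Set $t_1=1/(|x|+4)$. For real $p$ we have $|G_x|\le e^{-\Lambda(|p|-|x|)^2/4}$, and

$$\max_p\Big[\frac{t_1p^2}2-\frac{(|p|-|x|)^2}4\Big]=\frac{x^2}{2(|x|+2)}\le\frac{|x|}2 .$$

For imaginary $p$ we have $|p|\le1$, so $|G_x|\le e^{\Lambda(1+|x|-x^2/4)}\le e^{2\Lambda}$. In both cases

$$|G_x|\le e^{\Lambda(|x|/2+2)}e^{-\Lambda t_1p^2/2}.$$

The non-vacuum part of (3.2) is therefore at most

$$2\sqrt L\;e^{\Lambda(|x|/2+2)}\,Z'(t_1,w_1),\qquad w_1=\operatorname{Re}(1/w).$$

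If $w_1\le1$, we apply modular invariance once more and use $p^2,\bar p^2\ge-1$ with condition 3:

$$Z'(t_1,w_1)\le(t_1w_1)^{-1/2}Z(1/t_1,1/w_1)\le(t_1w_1)^{-1/2}e^{\Lambda(1/t_1+1/w_1)/2+C\Lambda}.$$

If $w_1>1$, the twist gap reduces the estimate to the previous case:

$$Z'(t_1,w_1)\le e^{\Lambda(1-\alpha)w_1/2}Z'(t_1,1).$$

Our choice of $w_0$ gives

$$\frac1{w_1}\le w_0+\frac1{4w_0}\le1+mL,\qquad (1-\alpha)w_1\le\frac{m^2}{w_0}=mL .$$

Hence $Z'(t_1,w_1)\le(1+|x|)\sqrt L\,e^{\Lambda(|x|/2+mL/2+C)}$ in either case. Inserting this in (3.3) gives the stated error.

*Vacuum term.* By Gaussian integration, the vacuum part of (3.2) equals

$$\frac\Lambda{2\pi}\int_{\mathbb R^2}V(\mathbf p)\cos(\Lambda xp)\,e^{-\Lambda(tp^2+w\bar p^2)/2}\,d\mathbf p .$$

For $|\theta|>\frac12$ we have $\operatorname{Re}\frac1w\le2$, $|1-e^{-2\pi/w}|\le2\pi/|w|$ and $|G_x|\le e^{\Lambda(1+|x|)}$. The vacuum part is then at most $Ce^{\Lambda(|x|+2)}|\theta|^{-3/2}$. We may thus extend its integral in (3.3) to all real $\theta$, within the stated error. Fourier inversion inserts $\delta(j(\mathbf p)-J)$ and gives the integral in the proposition. ∎

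**• A Tauberian lemma**

The error in Proposition 3 grows like $e^{\Lambda|x|}$. Gaussian test functions of fixed width do not decay fast enough to control it, so we multiply them by a double exponential. This is a classical device of Phragmén–Lindelöf theory in a strip.

**Lemma 4.** *Let $\mu_c$ be finite positive measures in the variable $u=y^2\in[-\Lambda^2,\infty)$. Let $0\le n_c(y)\le Cye^y$ converge pointwise to $n(y)$ on $y>0$. Suppose that for all real $x$*

$$\Big|\int\cos(xy)\,d\mu_c-\int_0^\infty\cos(xy)\,n_c\,dy\Big|\le(1+|x|)\,e^{\Lambda(|x|-x_c)},\qquad x_c-\frac2\pi\log\Lambda\to\infty .$$

*Then $\mu_c\to n(y)\,dy$ on compact sets, and $\mu_c(u<0)\to0$. Moreover, for large $c$,*

$$\mu_c(y_0\le y\le y_0+1)\le C(1+y_0)e^{y_0}\qquad\text{for all }y_0\ge0 .$$

*Proof.* Set $\kappa=\Lambda e^{-\pi(x_c-1)/2}$, which tends to zero. For fixed $\sigma>0$ define

$$\omega(x)=\frac{e^{-x^2/2\sigma}}{\sqrt{2\pi\sigma}}\,e^{-\kappa\cosh\pi x},\qquad g(y)=\int\omega(x)\cos(xy)\,dx .$$

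Then $g\to e^{-\sigma y^2/2}$, uniformly on $\mathbb R$ and locally uniformly on $\mathbb C$.

In the strip $|\operatorname{Im}x|\le\frac12$ the double exponential has modulus at most one. We shift the contour to an edge of this strip and integrate by parts. The Gaussian controls all the derivatives, so for every $N$

$$|g(y)|\le C_Ne^{-|y|/2}(1+|y|)^{-N}\qquad(y\in\mathbb R), \tag{3.4}$$

uniformly in $\kappa\le1$.

Let $G$ be any of $g$, $y^2g$ and $g(y-y_0)+g(y+y_0)$. Each is real for both real and imaginary $y$, so $G^2\ge0$ on the support of $\mu_c$. Each is the cosine transform of an even function $\omega_G$ with

$$|\omega_G|\le Ce^{-x^2/4\sigma-\kappa\cosh\pi x},$$

uniformly in $y_0$. Maximizing $\Lambda x-\kappa e^{\pi x}/2$ gives

$$\int|\omega_G|\,(1+|x|)\,e^{\Lambda|x|}dx\le C(\Lambda/\kappa)^{\Lambda/\pi}.$$

Since $G^2=\iint\omega_G(x)\omega_G(x')\cos((x+x')y)\,dx\,dx'$, the hypothesis yields

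$$\Big|\int G^2d\mu_c-\int_0^\infty G^2n_c\,dy\Big|\le C(\Lambda/\kappa)^{2\Lambda/\pi}e^{-\Lambda x_c}=Ce^{-\Lambda}. \tag{3.5}$$

Take $G=g$. By (3.4) and dominated convergence, $\int g^2d\mu_c\to\int e^{-\sigma y^2}n\,dy$. In particular, the $\mu_c$ are bounded on compact sets.

Taking $G=y^2g$ shows that $\int u^2g^2d\mu_c\le C$. Hence no mass of $g^2\mu_c$ escapes to infinity, and every subsequential vague limit $\mu$ satisfies

$$\int e^{-\sigma u}d\mu=\int_0^\infty e^{-\sigma y^2}n(y)\,dy\qquad\text{for all }\sigma>0 .$$

Uniqueness of the two-sided Laplace transform gives $\mu=n\,dy$.

For $u<0$ we have $g\ge g(0)\to1$, so $\mu_c(u<-R)\le C/R^2$. Together with vague convergence, this gives $\mu_c(u<0)\to0$.

Finally, take $\sigma=1$ and the third choice of $G$. For large $c$ it exceeds $\frac12$ on $[y_0,y_0+1]$. Equations (3.4) and (3.5) then give the last assertion. ∎

**• Proof of Theorem 1**

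Let $\mu_c$ be $N_J^{-1}e^{-\Lambda p^2/2}\rho$, restricted to spin $J$. After division by $N_J$, the main term of Proposition 3 has density

$$n_c(y)=\frac1{2\pi^2}\cdot2Av(p)\cdot2v(\bar p)e^{-\Lambda L}\cdot\frac L{\bar p}\,e^{-\Lambda p^2/2}.$$

We have $Av(p)\le y\sinh y$ and $\bar p-L\le p^2/2L$, so $n_c\le Cye^y$. Since $L\to\infty$, equation (3.1) gives

$$n_c(y)\,dy\to\frac{y\sinh y}{2\pi^2}\,dy=\sinh(2\pi\sqrt\varepsilon)\,d\varepsilon .$$

The error in Proposition 3 has the form required by Lemma 4, with

$$x_c=(1-m)L-C-\frac{2\log L}{\Lambda}.$$

Condition (2.1) implies $x_c-\frac2\pi\log\Lambda\to\infty$. The factor $e^{-\Lambda p^2/2}=e^{-u/2\Lambda}$ tends to one on compact sets and is at least one for $u<0$. This proves the first limit in (2.2). The uniform tail bound of the lemma gives the second. ∎

## 4 A relation between the two quantum states

We now take discrete spectra with integer multiplicities. Let $\beta_-=4A\tilde\beta$ with $\tilde\beta$ fixed. Let $\beta_+=\pi/r_0$, where $r_0=o(c)$ satisfies (2.1). Then $\beta_+\beta_-\to\infty$, so the black hole sector must be selected by a projection.

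Let $\mathcal H$ be the span of the primaries with $h\ge A$ and $|r_J-r_0|\le1$. Write $|\mathrm{TFD}\rangle$ for the canonical purification of the state proportional to $e^{-\beta_+(\bar h-A)-\beta_-(h-A)}$ on $\mathcal H$. Descendants supply a separate universal tensor factor, which we omit.

The Schwarzian spectrum is continuous, so we discretize it to compare vectors. Put $J_0=4Ar_0^2$ and define two systems:

- $\mathcal K_-$ has energies $E_n$ determined by $c\,F(4AE_n)=n$, for $n\ge1$.
- $\mathcal K_+$ has positive integer energies $J$, with multiplicities $\big\lfloor\pi c^{-1}A^{-3/2}J_0^{-1/2}\sinh(4\pi\sqrt{AJ})\big\rfloor$.

Both follow the density $\sinh(4\pi\sqrt{AE})$ up to normalization. Let $|\mathrm{TFD}\rangle_\pm$ be their thermofield-doubles at $\beta_\pm$.

**Corollary 5.** *For an $\alpha$-admissible family,*

$$\operatorname{tr}_{\mathcal H}e^{-\beta_+(\bar h-A)-\beta_-(h-A)}=\frac{2\beta_+}{A}\,Z_{\rm Sch}(\beta_+)\,Z_{\rm Sch}(\beta_-)\,(1+o(1)). \tag{4.1}$$

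*There are partial isometries $W:\mathcal H\to\mathcal K_+\otimes\mathcal K_-$ that preserve $J$, change $\varepsilon$ by $o(1)$, and satisfy*

$$\big\|(W\otimes\overline W)|\mathrm{TFD}\rangle-|\mathrm{TFD}\rangle_+\otimes|\mathrm{TFD}\rangle_-\big\|\to0 .$$

*Proof.* The Boltzmann weight is $e^{-\beta_+J-(\tilde\beta+o(1))\varepsilon}$. By Theorem 1 and monotonicity in $\tilde\beta$, the sum at spin $J$ is

$$4A\,N_J\,e^{-\beta_+J}Z_{\rm Sch}(\beta_-)\,(1+o(1)),$$

uniformly in the window. There $J/J_0\to1$, so

$$N_J=\pi A^{-3/2}J_0^{-1/2}\sinh(4\pi\sqrt{AJ})\,(1+o(1)).$$

The weight $e^{4\pi\sqrt{AJ}-\beta_+J}$ is Gaussian in $r_J$. It is centered at $r_0$ and has width $O(\sqrt{r_0/c})=o(1)$, while its width in $J$ diverges. We may therefore remove the window and replace the sum over $J$ by an integral. This gives (4.1). The same estimates show that $\mathcal K_+\otimes\mathcal K_-$ has the same partition function up to a factor $1+o(1)$.

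Now divide $0\le\varepsilon\le E$ into bins of fixed width $\eta$. For each spin in the window and each bin, Theorem 1 shows that the corresponding subspaces of $\mathcal H$ and $\mathcal K_+\otimes\mathcal K_-$ have dimensions in the ratio $1+o(1)$. Let $W$ match as many energy eigenvectors as possible in each pair of subspaces.

Matched eigenvectors have probabilities in the ratio $e^{O(\eta)+o(1)}$. The unmatched probability tends to zero when $c\to\infty$ and then $E\to\infty$. Letting $\eta\to0$ and $E\to\infty$ slowly enough, the overlap of the two states tends to one. ∎

Equation (4.1) includes the logarithmic corrections asked about in [6]. They are those of the two Schwarzians, together with the term $\log(2\beta_+/A)$.

## 5 Modular invariant spectra without a Schwarzian sector

We prove Theorem 2 by constructing a positive background and adding a modular invariant perturbation. Throughout, $c$ is large, and so is $L$.

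### 5.1 Modular images

Define

$$e_{\mathbf p}(\tau)=\sqrt{\operatorname{Im}\tau}\;e^{i\Lambda(\tau p^2-\tau^*\bar p^2)/2}.$$

By analytic continuation, condition 1 is equivalent to $PSL(2,\mathbb Z)$ invariance of $\sqrt{\operatorname{Im}\tau}\,Z(-i\tau,i\tau^*)$, which is a superposition of these functions.

Let $\gamma=\begin{pmatrix}a&*\\ s&d\end{pmatrix}$ with $s\ge1$. Writing $\gamma\tau=a/s-1/(s^2(\tau+d/s))$ and performing a Gaussian integral gives

$$e_{\mathbf x}(\gamma\tau)=\frac\Lambda{2\pi s}\int_{\mathbb R^2}e^{-2\pi i(aj(\mathbf x)+dj(\mathbf p))/s}\,e^{-i\Lambda(px-\bar p\bar x)/s}\,e_{\mathbf p}(\tau)\,d\mathbf p . \tag{5.1}$$

Poisson summation over $d\to d+ks$ replaces $\frac\Lambda{2\pi}d\mathbf p$ by

$$d\mathfrak m=\frac\Lambda{2\pi}\sum_{j\in\mathbb Z}\delta(j(\mathbf p)-j)\,d\mathbf p .$$

A density matters only through its average $\langle\cdot\rangle$ over the four sign changes of $(p,\bar p)$. In both applications below, the averaged integrand is $O(|\mathbf p|^2)$ at the origin and decays rapidly. Its integral over the level sets of $j$ is then continuous. The sum over $k$ converges absolutely, so Poisson summation is justified.

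At spin $J$, the measure $V\,d\mathfrak m$ equals $(4V/\bar p)\,dp$ on $p>0$, as in Proposition 3.

### 5.2 A positive background

We use a Poincaré series of the Maloney–Witten–Keller type [14, 15]. Its large-spin negativity was found in [16] and cured by scalars of twist $(c-1)/16$ in [17]. We need a quantitative version of that cure.

Take the seed consisting of:

- the vacuum;
- fifty scalars at $p=\bar p=i/2$;
- one state of each spin $\pm1$, at $(0,A^{-1/2})$ and $(A^{-1/2},0)$;
- the scalar $(0,0)$ with coefficient $-52$.

The coefficients sum to zero at each spin. The seed function is therefore $O((\operatorname{Im}\tau)^{3/2})$ as $\operatorname{Im}\tau\to0$, and its Poincaré series converges absolutely. By (5.1), the resulting spectrum is the seed plus $R_0\,d\mathfrak m$, where

$$R_0=\sum_{s\ge1}\frac1s\sum_{a\in(\mathbb Z/s)^\times}\ \sum_{\mathbf x\in\text{seed}}c_{\mathbf x}\,e^{-2\pi i(aj(\mathbf x)+dj(\mathbf p))/s}\Big[\cos\frac{\Lambda px}s\cos\frac{\Lambda\bar p\bar x}s-1\Big].$$

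Here $ad\equiv1\pmod s$, and $c_{\mathbf x}$ are the seed coefficients. We could insert the $-1$ because their sums vanish. The symmetry $a\to-a$ shows that $R_0$ is real.

Set

$$B=\cosh\frac{\Lambda p}2\cosh\frac{\Lambda\bar p}2-1\ \ge\ \frac{\Lambda^2|\mathbf p|^2}8 .$$

At $s=1$, the vacuum contributes $V$ and the fifty scalars contribute $50B$. We bound the remaining terms by comparing power series.

- For $s\ge2$, each scalar bracket is at most $B/s^2$.
- For $s\ge2$, each of the four vacuum brackets is at most $4B/s^2$.
- The two states of spin $\pm1$ contribute $O(B/A)$ in total.

Since $66(\zeta(2)-1)<43$, we obtain

$$V+B\le R_0\le V+100B . \tag{5.2}$$

As in [15], we cancel the negative scalar by adding 52 copies of the reduced partition function of the self-dual compact boson. These are modular invariant and positive, have $h,\bar h\ge A$, and add only $O(1)$ states to $\mathcal N_J(E)$.

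### 5.3 The perturbation

Introduce the wave packets $\varphi_{\xi,\eta}(p)=e^{-\Lambda(p-\xi)^2/2+i\Lambda\eta p}$. The chiral half of the transform (5.1) is

$$\varphi^\gamma(p)=\sqrt{\frac\Lambda{2\pi s}}\;e^{i\Lambda dp^2/2s}\int\varphi(x)\,e^{i\Lambda ax^2/2s-i\Lambda px/s}\,dx .$$

With $n^2=a^2+s^2$, Gaussian integration gives

$$\varphi^\gamma_{\xi,\eta}\propto\exp\Lambda\Big[\frac{i\vartheta p^2}2-\frac{p^2}{2n^2}+\frac{\xi+i\eta}{a+is}\,p\Big],\qquad |\varphi^\gamma_{\xi,\eta}|=n^{-1/2}e^{-\Lambda(p-a\xi-s\eta)^2/2n^2}, \tag{5.3}$$

where $\vartheta$ is real and depends only on $\gamma$. These formulas also cover the identity, $(a,s)=(1,0)$.

Our seed is built from $K(\mathbf p)=k_1(p)k_2(\bar p)$. The first factor is

$$k_1=e^{-\Lambda p^2/2}\,\sin^3y\;D(y),\qquad D(y)=\frac{e^{-iby}}{2\pi i}\int_{1-i\Lambda}^{1+i\Lambda}e^z\,z^{-2-2iy/\pi}\,dz . \tag{5.4}$$

On the vertical contour, $|z^{-2iy/\pi}|\le e^{|y|}$. Hence $|D|,|D'|\le Ce^{|y|}$. By Hankel's formula, $D\to e^{-iby}/\Gamma(2+2iy/\pi)$ locally uniformly, together with its derivative.

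We may instead deform the contour to the right-hand arc of $|z|=\sqrt{1+\Lambda^2}$. This expresses $k_1$ as a superposition of packets $\varphi_{\xi_1,\eta_1}$, of total absolute weight at most $e^{3\Lambda/2+1}$, with

$$|\xi_1|\le1,\qquad |\eta_1|=\frac2\pi\log|z|+b+k\ \ge\ \frac L2+25 . \tag{5.5}$$

The shifts $k\in\{\pm1,\pm3\}$ come from $\sin^3y$. Thus $k_1$ contains only high frequencies, yet it has a nonzero limit at $y=O(1)$.

The second factor is

$$k_2=e^{\Lambda/2}e^{i\phi}\,\overline{\big(\varphi_{L+1,(L+1)/2}-\lambda\,\varphi_{L+3,(L+3)/2}\big)} .$$

We choose $\phi$ so that the first term equals one at $\bar p=L$. For $(a,s)=(-1,2)$, the images of both packets are centered at zero. We choose $\lambda$ so that the derivative of the image of their combination vanishes there. By (5.3), $|\lambda|=(L+1)/(L+3)<1$.

Let $X=\bar p\,\partial_p+p\,\partial_{\bar p}$ be the boost generator. It annihilates $j(\mathbf p)$ and commutes with the transform $K\mapsto K^\gamma$ defined by (5.1). Integration by parts, followed by Gaussian integration for each packet, gives

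$$f(\tau):=\int XK\;e_{\mathbf p}(\tau)\,d\mathbf p=2\Lambda\operatorname{Im}\tau\int p\bar p\,K\,e_{\mathbf p}(\tau)\,d\mathbf p=O\Big(\Big[\frac{\operatorname{Im}\tau}{|\tau+i|^2}\Big]^{3/2}\Big),$$

at fixed $c$. This decays like $e^{-3\varrho/2}$ in the hyperbolic distance $\varrho$ from $i$, while the number of orbit points grows like $e^{\varrho}$. Therefore $\frac\Lambda{2\pi}\sum_{\gamma\in PSL(2,\mathbb Z)}f(\gamma\tau)$ converges absolutely and is modular invariant.

Its density with respect to $d\mathfrak m$ is $\sum\langle XK^\gamma\rangle$, summed over the identity and the coprime pairs $(a,s)$ with $s\ge1$. Conjugating a density sends an invariant function $\Psi(\tau)$ to $\Psi(-\tau^*)^*$, which is again invariant. We may therefore define

$$R_\pm=R_0\pm\mathcal A\operatorname{Re}\sum\langle XK^\gamma\rangle,\qquad \mathcal A=\frac{\pi^2\delta\,e^{\Lambda L}}{A\Lambda L},\qquad 0<\delta\le1 .$$

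The following lemma is proved in the appendix.

**Lemma 6.**

*(a) If $|\bar p|\ge1$, then $\mathcal A|\langle XK\rangle|\le C\delta V$.*

*(b) We have $\mathcal A|\langle XK^\gamma\rangle|\le n^{-3}e^{-\Lambda}(V+B)$ for all $\mathbf p$ when $s\ge1$. The same holds for the identity when $|\bar p|<1$.*

The sum $\sum n^{-3}$ converges, which also justifies summing the densities term by term. For small fixed $\delta$, the lemma and (5.2) give

$$0\le R_\pm\le C(V+B).$$

The upper bound gives convergence of the partition function and condition 3. Both spectra are thus $\frac34$-admissible.

It remains to count states at spin $J$ and bounded $y$. The terms $B$ and $e^{-\Lambda}V$ contribute $o(N_J)$. The term $V$ contributes $N_J(F(E)+o(1))$, as in section 3.

On the branch $\bar p>0$ we have $k_2\to1$ and

$$\frac{XK}{\Lambda L}=\frac d{dy}\big[\sin^3y\;D(y)\big]+o(1).$$

The branch $\bar p<0$ is negligible. We average over signs and integrate against $4\,dp/\bar p$, using $N_J\Lambda=2\pi^2e^{\Lambda L}/(AL)$. The perturbation contributes

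$$\pm\frac{\delta N_J}2\Big(\sin^3y\,\operatorname{Re}\big[D(y)+D(-y)\big]+o(1)\Big)=\pm\delta N_J\big(U(y)+o(1)\big),\qquad y=2\pi\sqrt E .$$

This proves Theorem 2. ∎

## 6 Brief discussion and conclusions

In the near-extremal sector, the two-Schwarzian representation holds for the quantum state itself, and it follows from positivity and modular invariance. The required spin is of order $c\log^2c$. For twist gap $(c-1)/16$, the threshold radius is $\frac2\pi\log c$ up to a bounded additive term. Below it, the near-extremal spectrum is not fixed by these assumptions, even if all the low-twist primaries are given.

Three limitations remain.

- We compared spectra and thermofield-double states. We have not derived Schwarzian correlation functions for matter operators.
- The examples of Theorem 2 have continuous spectra. They show that our hypotheses allow no better threshold, but they are not known to come from CFTs.
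- We determined the optimal constant only for $\alpha=3/4$. Theories with a twist gap of order one are not covered.

## Appendix A: Bounds on the modular images

We prove Lemma 6. Equation (3.1) gives

$$v(p)\ge\frac{\min(1,y^2)}{CA}\,e^{|y|}\ \text{ for all real }p,\qquad v(p)\ge\frac{e^{|y|}}C\ \text{ for }|p|\ge1. \tag{A.1}$$

**Part (a).** By (5.4), each of $|k_1|$, $|pk_1|$ and $|k_1'|/\Lambda$ is at most $C\min(1,y^2)e^{|y|}$. With $u=\bar p-L$,

$$|k_2|\le e^{\Lambda u}\big(e^{-\Lambda u^2/2}+e^{-2\Lambda-\Lambda(u-2)^2/2}\big),$$

and $|k_2'|$ obeys the same bound multiplied by $C\Lambda(L+|u|)$. It follows that

$$|XK|\le C\Lambda L\,\min(1,y^2)\,e^{\Lambda(|p|+\bar p-L)} .$$

Comparison with (A.1) proves (a).

**Part (b).** The function $\mathcal AK$ is a superposition of products

$$\Phi=\varphi_{\xi_1,\eta_1}(p)\,\overline{\varphi_{\xi_2,\xi_2/2}(\bar p)},\qquad \xi_2\in\{L+1,L+3\},$$

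of total absolute weight at most $e^{\Lambda(L+3)}$. By (5.3), $\Phi^\gamma$ is centered at

$$\mathbf q=\big(a\xi_1+s\eta_1,\ (a+s/2)\,\xi_2\big).$$

Let $\Delta$ be the distance from $(|p|,|\bar p|)$ to $(|q_1|,|q_2|)$.

The linear term in the exponent of $\Phi^\gamma$ is $\Lambda\,\mathbf u\cdot\mathbf p$, with $|\mathbf u|=O(\log\Lambda)/n$. Since $X$ annihilates $p^2-\bar p^2$,

$$X\Phi^\gamma=\Lambda\,\Phi^\gamma\Big(-\frac{2p\bar p}{n^2}+u_1\bar p+u_2p\Big).$$

When we add the values at $\pm\mathbf p$, the last two terms acquire a factor $\sinh(\Lambda\,\mathbf u\cdot\mathbf p)$. Using $|\sinh z|\le|z|e^{|\operatorname{Re}z|}$, we find

$$e^{\Lambda(L+3)}\,|\langle X\Phi^\gamma\rangle|\le n^{-3}\,|\mathbf p|^2\,e^{\Lambda(L+4-\Delta^2/2n^2)} . \tag{A.2}$$

If $\Delta\ge nL/20$, the exponent is at most $\Lambda(L+4-L^2/800)$. For large $L$, (A.2) is then below $n^{-3}e^{-\Lambda}B$. This includes the identity with $|\bar p|<1$.

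Now assume that $s\ge1$ and $\Delta<nL/20$. Define the positive integer

$$k=|a+s/2|+s/2=\max(|a|,|a+s|).$$

Then $n\le\sqrt5\,k$. Writing $|\cdot|_1$ for the $\ell^1$ norm, (5.5) gives

$$|\mathbf q|_1\ge k(L-1)+25 . \tag{A.3}$$

There are three cases.

*Case 1: $k\ge3$.* Here $|\mathbf p|_1\ge|\mathbf q|_1-\sqrt2\Delta\ge0.8\,kL\ge2.4L$. Hence

$$B\ge|\mathbf p|^2e^{0.45\Lambda|\mathbf p|_1}\ge|\mathbf p|^2e^{1.08\Lambda L},$$

which dominates (A.2) with the required margin.

*Case 2: $k\le2$ and $|\bar p|\ge1$.* The possible pairs $(a,s)$ are

$$(0,1),\ (-1,1),\ (-1,2),\ (1,1),\ (-2,1),\ (-1,3),\ (-2,3).$$

For these, $n^2\le13$, $\Delta<L/5$ and $|q_1|\ge L/2$. Thus $1\le|p|$ and $|\mathbf p|\le\Lambda$, and (A.1) gives $V\ge C^{-1}e^{\Lambda|\mathbf p|_1}$. By (A.3),

$$|\mathbf p|_1+\frac{\Delta^2}{2n^2}\ge|\mathbf q|_1-n^2\ge L+11 .$$

So (A.2) is at most $Cn^{-3}\Lambda^2e^{-7\Lambda}V$.

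*Case 3: $k\le2$ and $|\bar p|<1$.* All the listed pairs except $(-1,2)$ have $|q_2|\ge L/2$, so only $(-1,2)$ can occur. Its two right-moving packets have the same center $q_2=0$, and we keep them together.

Let $\Psi$ be the product of one left-moving packet with this combination. By the choice of $\lambda$, $X\Psi^\gamma$ vanishes at $\bar p=0$. Its average over signs is even in $\bar p$, so it vanishes to second order there. For $|\bar p|\le1$ and $|p|\le\Lambda$, derivatives produce only powers of $\Lambda$. Taylor's theorem therefore replaces (A.2) by

$$\bar p^2\,e^{\Lambda\left(L+4-(|p|-|q_1|)^2/10\right)} .$$

Here $|q_1|\ge L+49$ and $|p|\ge1$. Equation (A.1) gives $V\ge(CA)^{-1}\bar p^2e^{\Lambda|p|}$, and

$$|p|+\frac{(|p|-|q_1|)^2}{10}\ge|q_1|-\frac52 .$$

The contribution is at most $CAe^{-42\Lambda}V$. This completes the proof. ∎
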